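# Noncommutative spectra are homology theories: a short proof that they are closed symmetric monoidal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahanta proved that noncommutative spectra form a compactly generated, closed symmetric monoidal, stable ∞-category, and that the suspension spectrum functor is symmetric monoidal. We give a simpler proof. We show that a noncommutative spectrum is the same thing as a functor from the ∞-category of separable C\*-algebras to spectra that sends extensions to fibre sequences. The monoidal structure then comes from one formula for the internal hom of Day convolution. Compact generation comes from the Yoneda lemma. No triangulated category is used.

## 1. The theorem

All C\*-algebras are separable, and $\otimes$ is the maximal tensor product. Let $\mathcal C$ be the topological nerve of the category of C\*-algebras, with the point-norm topology on the sets $\operatorname{Hom}(A,B)$ of \*-homomorphisms. It is essentially small, and $0$ is a zero object. We write $\mathcal S$ and $\mathrm{Sp}$ for the ∞-categories of spaces and spectra.

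We recall the definitions from [M1, M2]. The ∞-category of *pointed noncommutative spaces* is $\mathrm{NS}_*=\operatorname{Ind}(\mathcal C^{op})$, with Yoneda embedding $j:\mathcal C^{op}\to\mathrm{NS}_*$. For a surjection $f$, let $\theta_f:\ker f\to C_f$ be the canonical map to the mapping cone. Let $Q_f\in\mathrm{Sp}(\mathrm{NS}_*)$ be the cofibre of $\Sigma^\infty j(\theta_f)$.

Let $S$ be the class of maps whose cofibre is a filtered colimit of objects in the stable subcategory generated by the $Q_f$. The ∞-category $\mathrm{NSp}$ of *noncommutative spectra* consists of the $S$-local objects of $\mathrm{Sp}(\mathrm{NS}_*)$. The *suspension spectrum* functor $\Sigma^\infty_S=L_S\Sigma^\infty$ is the left adjoint of $\Omega^\infty:\mathrm{NSp}\to\mathrm{NS}_*$.

**Theorem** (Mahanta).

(a) *$\mathrm{NSp}$ is a compactly generated, closed symmetric monoidal, stable ∞-category.*

(b) *The maximal tensor product makes $\mathcal C$ symmetric monoidal, and $\mathrm{NS}_*$ is presentable and closed symmetric monoidal. Both functors*
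$$\mathcal C^{op}\xrightarrow{\ j\ }\mathrm{NS}_*\xrightarrow{\ \Sigma^\infty_S\ }\mathrm{NSp}$$
*are symmetric monoidal, and $\Sigma^\infty_S$ preserves colimits.*

This is the main theorem of [M2]: Theorem 1 of its introduction, in the full form of its Proposition 1.1 and Theorem 1.3. Numbers refer to the arXiv versions.

### Previous work

The proof in [M2] carries the tensor product through three constructions: Ind-completion, stabilization and a Verdier quotient.

- The first step quotes results of Schochet and Pedersen to see that $\otimes$ preserves homotopy pullbacks.
- The last step reduces to compact generators and then compares $\theta_f\otimes E$ with $\theta_{f\otimes E}$. It uses the Spanier–Whitehead category of C\*-algebras and two results on Verdier quotients [BGT1, Propositions 5.6, 5.7]. It also uses the embedding theorem for Thom's triangulated category NSH [M1, Theorem 2.26], which rests on Neeman–Thomason localization. The reduction is written out, for semisplit extensions, in [M3, Theorem 1.4].
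- Compact generation is a separate result [M1, Lemma 2.22].

I know of no other proof. Arone, Barnea and Schlank [ABS] also use Ind-completion and stabilization to construct noncommutative CW-spectra, where no quotient is needed. Bunke [Bu] constructs monoidal ∞-categories for KK- and E-theory by a chain of Dwyer–Kan localizations. Østvær [Ø] localizes model categories of functors on C\*-algebras. These papers concern categories other than $\mathrm{NSp}$.

### What is new

Call $F:\mathcal C\to\mathrm{Sp}$ a **homology theory** if $F(0)\simeq0$ and, for every extension $0\to I\to A\to D\to0$, the functor $F$ sends the square
$$\begin{matrix}I&\longrightarrow&A\\ \downarrow&&\downarrow\\ 0&\longrightarrow&D\end{matrix}\tag{1}$$
to a pullback square. Let $\mathcal H\subset\operatorname{Fun}(\mathcal C,\mathrm{Sp})$ be the full subcategory of homology theories.

The new step is to replace the three constructions by this one condition: **$\mathrm{NSp}\simeq\mathcal H$** (Proposition 5). For $\mathcal H$, part (a) is nearly immediate. The internal hom of Day convolution is
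$$[F,G](A)\simeq\operatorname{Nat}\big(F,\;G(A\otimes-)\big).\tag{2}$$
If $G$ is a homology theory, then so is the right side as a functor of $A$, for *every* $F$, because $\otimes$ is exact.

This removes the reduction to generators, together with the Spanier–Whitehead category, NSH and its embedding theorem, and the results on Verdier quotients. Part (a) no longer needs a tensor product on $\mathrm{NS}_*$ or $\mathrm{Sp}(\mathrm{NS}_*)$. Nor does it need any compatibility of $\otimes$ with mapping cones or homotopy pullbacks. For part (b), we derive that compatibility from exactness and the five lemma. No result of [M1, M2, M3] is used.

The tools are not new. The reflection argument in Lemma 1 is due to Day [D]; its ∞-categorical form is recorded in [N, §2]. Convolution of functors satisfying exactness conditions is familiar from algebraic and hermitian K-theory [BGT2, C+]. The use of mapping cylinders for C\*-algebras is classical [S].

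## 2. Standard facts

Besides the basic language of ∞-categories, we use three facts. Facts A and C are also used in [M2]. Fact B takes the place of the general results on monoidal Ind-completion and stabilization quoted there.

**Fact A** (exactness [BO, Proposition 3.7.1]). For every C\*-algebra $E$, the functor $-\otimes E$ preserves short exact sequences.

**Fact B** (Day convolution [G], [HA, Corollary 4.8.1.12 and §4.8.2], [N, §3]). For any small symmetric monoidal ∞-category $\mathcal D$, the ∞-categories $\operatorname{Fun}(\mathcal D,\mathcal S)$ and $\operatorname{Fun}(\mathcal D,\mathrm{Sp})$ have closed symmetric monoidal structures $\circledast$ for which both functors
$$\mathcal D^{op}\xrightarrow{\ \text{Yoneda}\ }\operatorname{Fun}(\mathcal D,\mathcal S)\xrightarrow{\ \Sigma^\infty_+\ }\operatorname{Fun}(\mathcal D,\mathrm{Sp})$$
are symmetric monoidal.

**Fact C** (localization [HTT, Proposition 5.5.4.15], [HA, Example 2.2.1.7, Proposition 2.2.1.9]). In a presentable ∞-category $\mathcal P$, the objects local for a set of maps form a presentable subcategory. Its inclusion has a left adjoint $L$.

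Suppose also that $(\mathcal P,\circledast)$ is symmetric monoidal, and that $u\circledast X$ is an $L$-equivalence for every $L$-equivalence $u$ and every object $X$. Then the subcategory is symmetric monoidal, with product $L(X\circledast Y)$, and $L$ is symmetric monoidal. The inclusion is lax symmetric monoidal. Its structure maps are the units $X\circledast Y\to L(X\circledast Y)$ and $\mathbf 1\to L\mathbf 1$.

**The tensor product on $\mathcal C$.** This is obtained as in [M2]. The map $(f,g)\mapsto f\otimes g$ is point-norm continuous. This is clear on elementary tensors, which span a dense subspace, and \*-homomorphisms are contractive. So C\*-algebras form a symmetric monoidal topological category.

Take the operadic nerve of the spaces $\operatorname{Hom}(A_1\otimes\dots\otimes A_n,B)$ [HA, Proposition 2.1.1.27]. The identity maps of tensor products provide coCartesian lifts [HTT, Proposition 2.4.1.10]. Thus $\mathcal C$ is symmetric monoidal, and Fact B applies to it.

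## 3. The tensor product of homology theories

Let $\mathcal V$ be $\mathcal S$ or $\mathrm{Sp}$. For $F,G\in\operatorname{Fun}(\mathcal C,\mathcal V)$, let $\operatorname{Nat}(F,G)\in\mathcal V$ be the mapping space or mapping spectrum, respectively. Let $y_A$ be $\operatorname{Map}(A,-)$ or $\Sigma^\infty_+\operatorname{Map}(A,-)$, respectively. The Yoneda lemma and Fact B give natural equivalences
$$\operatorname{Nat}(y_A,G)\simeq G(A),\qquad y_A\circledast y_E\simeq y_{A\otimes E}.$$

**Lemma 1.** *Let $R$ be a set of cones $K^{\triangleleft}\to\mathcal C$ that is closed, up to equivalence, under every functor $-\otimes E$. Let $\mathcal M\subset\operatorname{Fun}(\mathcal C,\mathcal V)$ consist of the functors that send all cones in $R$ to limit cones. Then $\mathcal M$ is presentable and closed symmetric monoidal, with internal hom (2). Its inclusion has a symmetric monoidal left adjoint $L$, as in Fact C.*

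*Proof.* A functor $G$ sends a cone $p$ with vertex $v$ to a limit cone exactly when $\operatorname{Nat}(-,G)$ inverts the map $\operatorname{colim}_{k\in K^{op}}y_{p(k)}\to y_{p(v)}$. So $\mathcal M$ consists of the objects local for these maps (and their shifts, if $\mathcal V=\mathrm{Sp}$). Fact C gives presentability and $L$.

Naturally in $A$ and $E$, we have
$$[F,G](A)\simeq\operatorname{Nat}(y_A\circledast F,G)\simeq\operatorname{Nat}(F,[y_A,G]),$$
$$[y_A,G](E)\simeq\operatorname{Nat}(y_A\circledast y_E,G)\simeq G(A\otimes E).$$
This proves (2).

Let $G\in\mathcal M$. The functor $A\mapsto G(A\otimes-)$ sends cones in $R$ to limit cones, because by hypothesis it does so after evaluation at each $E$. Since $\operatorname{Nat}(F,-)$ preserves limits, (2) shows that $[F,G]\in\mathcal M$ for every $F$.

If $u$ is an $L$-equivalence, then $\operatorname{Map}(u\circledast F,G)\simeq\operatorname{Map}(u,[F,G])$ is therefore an equivalence for all $G\in\mathcal M$. So $u\circledast F$ is an $L$-equivalence, and Fact C gives the monoidal structure. It is closed because $\operatorname{Map}(L(F'\circledast F),G)\simeq\operatorname{Map}(F',[F,G])$ for $F',F,G\in\mathcal M$. ∎

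**Proposition 2.** *$\mathcal H$ is a compactly generated, closed symmetric monoidal, stable ∞-category. The reflection $L:\operatorname{Fun}(\mathcal C,\mathrm{Sp})\to\mathcal H$ is symmetric monoidal.*

*Proof.* Let $R$ consist of the squares (1) and the cone with vertex $0$ on the empty diagram. By Fact A, Lemma 1 applies and gives presentability and the monoidal structure.

Pullback and pushout squares of spectra coincide. So $\mathcal H$ is closed under limits and colimits in $\operatorname{Fun}(\mathcal C,\mathrm{Sp})$. It is therefore stable, and its colimits are computed pointwise. The objects $\Sigma^nLy_A$, for $n\in\mathbb Z$, corepresent the functors $F\mapsto\Omega^{\infty+n}F(A)$. These functors preserve filtered colimits and jointly detect equivalences. So these objects are compact generators. ∎

## 4. Noncommutative spectra are homology theories

A *Milnor square* is a pullback square in the ordinary category of C\*-algebras
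$$\begin{matrix}P&\longrightarrow&Z\\ {\scriptstyle q}\downarrow&&\downarrow{\scriptstyle p}\\ B&\longrightarrow&D\end{matrix}$$
in which $p$ is surjective. By the five lemma, a commutative square is a Milnor square if and only if
$$p\text{ and }q\text{ are surjective, and }\ker q\to\ker p\text{ is an isomorphism.}\tag{3}$$

The mapping cylinder of $f:A\to D$ is
$$Z_f=\{(a,\gamma)\in A\oplus C([0,1],D):\gamma(0)=f(a)\}.$$
Define $p_f:Z_f\to D$ by $p_f(a,\gamma)=\gamma(1)$. It is surjective, with linear section $d\mapsto(0,\,t\mapsto td)$. Its kernel is the mapping cone $C_f$.

The inclusion of constant paths $i_f:A\to Z_f$ is a homotopy equivalence, as one sees by shrinking paths. It satisfies $p_fi_f=f$, and on kernels it restricts to $\theta_f$.

For $g:B\to D$, the *standard square* of $(f,g)$ is the Milnor square obtained by pulling $p_f$ back along $g$.

**Lemma 3.** *$\mathcal C$ has finite limits. Up to equivalence, its pullback squares are the standard squares.*

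*Proof.* For every $T$, the functor $\operatorname{Hom}(T,-)$ to topological spaces preserves ordinary pullbacks. It sends $C([0,1],D)$ to the path space of $\operatorname{Hom}(T,D)$. So it sends $p_f$ to the mapping path fibration of $\operatorname{Hom}(T,f)$, and a standard square to a homotopy pullback square. Hence standard squares are pullbacks in $\mathcal C$ [HTT, Theorem 4.2.4.1]. Every cospan $(f,g)$ is equivalent to $(p_f,g)$ by means of $i_f$, and $0$ is terminal. ∎

Let $\operatorname{Lex}(\mathcal C,\mathcal V)$ denote the left exact functors, that is, those preserving the terminal object and pullbacks.

**Lemma 4.** *A functor $F:\mathcal C\to\mathrm{Sp}$ is a homology theory if and only if it is left exact and inverts $\theta_f$ for every surjection $f$.*

*Proof.* By (3), a homology theory sends a Milnor square to a square of spectra that induces an equivalence on vertical fibres. Such a square is a pullback. By Lemma 3, homology theories are therefore left exact.

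Now let $F$ be any left exact functor, and let $f:A\to D$ be surjective. The maps $\theta_f$, $i_f$ and $\mathrm{id}_D$ form a map of extensions, which gives
$$\begin{matrix}F(\ker f)&\longrightarrow&F(A)&\longrightarrow&F(D)\\ \downarrow{\scriptstyle F(\theta_f)}&&\downarrow{\scriptstyle\simeq}&&\Vert\\ F(C_f)&\longrightarrow&F(Z_f)&\longrightarrow&F(D).\end{matrix}$$
The lower row is a fibre sequence, since it comes from the standard square of $(f,\,0\to D)$. So the upper row is a fibre sequence if and only if $F(\theta_f)$ is an equivalence. ∎

**Proposition 5.** *We have $\mathrm{NS}_*=\operatorname{Lex}(\mathcal C,\mathcal S)$ and $\mathrm{NSp}\simeq\mathcal H$. Under these identifications, $\Omega^\infty:\mathrm{NSp}\to\mathrm{NS}_*$ is $F\mapsto\Omega^\infty\circ F$.*

*Proof.* The first equality is the usual description of Ind-objects [HTT, Corollary 5.3.5.4], which applies by Lemma 3.

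A spectrum object is a reduced excisive functor on finite pointed spaces [HA, Definition 1.4.2.8]. Limits in $\operatorname{Lex}(\mathcal C,\mathcal S)$ are computed pointwise, so exchanging the two variables gives
$$\mathrm{Sp}(\mathrm{NS}_*)\simeq\operatorname{Lex}(\mathcal C,\mathrm{Sp}),$$
with $\Omega^\infty$ and shifts computed pointwise. By the Yoneda lemma, $\operatorname{Nat}(\Sigma^\infty jA,F)\simeq F(A)$ for left exact $F$. Hence $\operatorname{Nat}(Q_f,F)$ is the fibre of $F(\theta_f)$.

Such an $F$ is $S$-local if and only if all these fibres vanish. The condition is necessary because the maps $0\to\Sigma^nQ_f$ lie in $S$. It is sufficient because the objects $X$ with $\operatorname{Nat}(X,F)\simeq0$ are closed under shifts and colimits. By Lemma 4, the $S$-local objects are exactly the homology theories. ∎

Propositions 2 and 5 prove part (a) of the Theorem.

## 5. Proof of part (b)

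**The functor $-\otimes E$ preserves pullbacks in $\mathcal C$.** It preserves Milnor squares, by Fact A and (3). The cylinder $Z_f$ is defined by a Milnor square: it is the pullback along $f$ of the surjection $\mathrm{ev}_0:C[0,1]\otimes D\to D$. Hence $Z_f\otimes E\cong Z_{f\otimes E}$, and this isomorphism identifies $p_f\otimes E$ with $p_{f\otimes E}$. So $-\otimes E$ takes the standard square of $(f,g)$ to that of $(f\otimes E,g\otimes E)$. The claim follows from Lemma 3.

**The functor $j$.** Apply Lemma 1 with $\mathcal V=\mathcal S$. Take $R$ to consist of all pullback squares in $\mathcal C$ and the cone with vertex $0$ on the empty diagram. It follows that $\mathrm{NS}_*=\operatorname{Lex}(\mathcal C,\mathcal S)$ is presentable and closed symmetric monoidal, with a symmetric monoidal reflection
$$L_0:\operatorname{Fun}(\mathcal C,\mathcal S)\to\mathrm{NS}_*.$$
The functors $\operatorname{Map}(A,-)$ are left exact, so $j\simeq L_0\circ y$. Thus $j$ is symmetric monoidal.

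**The functor $\Sigma^\infty_S$.** By Fact B and Proposition 2, the composite
$$\Phi:\operatorname{Fun}(\mathcal C,\mathcal S)\xrightarrow{\ \Sigma^\infty_+\ }\operatorname{Fun}(\mathcal C,\mathrm{Sp})\xrightarrow{\ L\ }\mathcal H$$
is symmetric monoidal. Its right adjoint is $F\mapsto\Omega^\infty\circ F$, which takes values in $\mathrm{NS}_*$. This has two consequences.

1. The restriction $\Phi|_{\mathrm{NS}_*}$ is left adjoint to $\Omega^\infty:\mathcal H\to\mathrm{NS}_*$. So it preserves colimits, and by Proposition 5 it is $\Sigma^\infty_S$.
2. $\Phi$ inverts every unit map $X\to L_0X$, because $\operatorname{Map}(-,\Omega^\infty\circ F)$ does so for each $F\in\mathcal H$.

By Fact C, the inclusion of $\mathrm{NS}_*$ is lax symmetric monoidal, and its structure maps are unit maps. Its composite with $\Phi$ is therefore lax symmetric monoidal with invertible structure maps. So $\Sigma^\infty_S$ is symmetric monoidal. This completes the proof of the Theorem. ∎

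## 6. Two complements

Neither is needed for the proof above.

**The tensor products agree with those of [M2].** Let $\mathcal M$ be $\mathrm{NS}_*$ or $\mathrm{NSp}$, with reflection $L:\operatorname{Fun}(\mathcal C,\mathcal V)\to\mathcal M$. Let $\otimes'$ be any closed symmetric monoidal structure on $\mathcal M$ for which $j$, respectively $\Sigma^\infty_Sj$, is symmetric monoidal.

Day convolution has a universal property [HA, Propositions 4.8.1.10, 4.8.2.18]. A symmetric monoidal functor from $\mathcal C^{op}$ to a presentable closed symmetric monoidal ∞-category (stable, if $\mathcal V=\mathrm{Sp}$) extends along $y$ to a symmetric monoidal functor that preserves colimits. So we obtain such a functor $\operatorname{Fun}(\mathcal C,\mathcal V)\to(\mathcal M,\otimes')$.

Its underlying functor is $L$, since both preserve colimits and they agree after composition with $y$. In particular, it inverts the unit maps. By the last paragraph of §5, its restriction to $\mathcal M$ is symmetric monoidal. That restriction is equivalent to the identity, so $\otimes'$ is equivalent to our structure.

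**Variants.** Let $W$ be a set of \*-homomorphisms closed, up to isomorphism, under every $-\otimes E$. A morphism is a cone on a one-point diagram, so we may add $W$ to $R$ in Proposition 2. The proofs of Proposition 2 and §5 then apply unchanged to the homology theories that invert $W$. For the corner embeddings $A\to M_2(A)$, this gives the monoidal structure on the opposite of the connective E-theory category of [M2, §3.2].

We may also use only semisplit extensions throughout. They are preserved by $-\otimes E$, because completely positive contractions can be tensored [BO, Theorem 3.5.3]. The section of $p_f$ given in §4 is a completely positive contraction, and pullbacks of $p_f$ inherit such a section. So the proof of Lemma 4 still applies. This reproves [M3, Theorem 1.4].

## References

[ABS] G. Arone, I. Barnea, T. M. Schlank, *Noncommutative CW-spectra as enriched presheaves on matrix algebras*, arXiv:2101.09775.

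[BGT1] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).

[BGT2] A. Blumberg, D. Gepner, G. Tabuada, *Uniqueness of the multiplicative cyclotomic trace*, Adv. Math. 260 (2014).

[BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.

[Bu] U. Bunke, *KK- and E-theory via homotopy theory*, arXiv:2304.12607.

[C+] B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, *Hermitian K-theory for stable ∞-categories IV: Karoubi–Grothendieck–Witt theory*, arXiv:2611.13248.

[D] B. Day, *A reflection theorem for closed categories*, J. Pure Appl. Algebra 2 (1972).

[G] S. Glasman, *Day convolution for ∞-categories*, Math. Res. Lett. 23 (2016); arXiv:1308.4940.

[HA] J. Lurie, *Higher Algebra*, version of September 2017.

[HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170, Princeton, 2009.

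[M1] S. Mahanta, *Noncommutative stable homotopy and stable infinity categories*, arXiv:1211.6576.

[M2] S. Mahanta, *Symmetric monoidal noncommutative spectra, strongly self-absorbing C\*-algebras, and bivariant homology*, J. Noncommut. Geom. 10 (2016), 1269–1301; arXiv:1403.4130.

[M3] S. Mahanta, *Colocalizations of noncommutative spectra and bootstrap categories*, arXiv:1412.8370.

[N] T. Nikolaus, *Stable ∞-operads and the multiplicative Yoneda lemma*, arXiv:1608.02901.

[Ø] P. A. Østvær, *Homotopy theory of C\*-algebras*, arXiv:0812.0154.

[S] C. Schochet, *Topological methods for C\*-algebras III: axiomatic homology*, Pacific J. Math. 114 (1984).
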